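\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\loss}{\mathrm{loss}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Letter}{\mathsf{Letter}}
\newcommand{\Hop}{\mathsf{Hop}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\Wait}{\mathsf{Wait}}

\begin{document}
\pagestyle{plain}

\title{Shorter Terminating Patterns for\\ Finite Probabilistic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A finite probabilistic program terminates with probability one exactly when some fixed sequence of coin outcomes stops it from every reachable state. Esparza, Gaiser and Kiefer built a proof method on this fact and showed that $O(n^2)$ outcomes suffice for $n$ states. From the theory of synchronizing automata, the worst case is known to lie between $n^2/4+O(n)$ and $n^2/2+O(n)$. We improve both bounds: it is at least $n^2/4+n^{1.3}$ and at most $n^2/2-\Omega(n^2/\log^2 n)$. For reversible programs we prove that $O(n^{3/2}\sqrt{\log n})$ outcomes suffice and that $n^{1.3}$ may be needed. We do not determine the leading constant in the general case.
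\end{abstract}

\section{Introduction}

Showing that a randomized algorithm stops with probability one, or \emph{almost surely} (a.s.), is a basic task in its verification. Esparza, Gaiser and Kiefer~\cite{EGK} reduce this task to ordinary termination by means of \emph{patterns}. Let $C=\{0,1\}$ be the set of coin outcomes. A fixed word $w\in C^*$ almost surely occurs in an infinite sequence of tosses, so it is enough to find a word that no nonterminating run can contain. The pattern $C^*wC^\omega$ is then called terminating. Part~(3) of their main theorem says that a finite a.s.-terminating program with $n$ reachable nodes has such a word of length $O(n^2)$. The length matters because the automaton that their method passes to the model checker grows linearly with it.

The order $n^2$ cannot be lowered in general. Take the program
\begin{verbatim}
    k = 0; j = 0;
    while (j < T) {
      if (coin(p) == 0) { k = (k+1) mod T; j = 0 }
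      else if (k == 0) j++
    }
\end{verbatim}
It tosses a coin in $n=2T-1$ states. Someone who does not know \texttt{k} must try the block $1^T$ once for each of its $T$ values, so $|w|\ge T^2\approx n^2/4$.

From now on $n$ counts only the reachable nodes at which a coin is tossed. Imagine a token on each of them. A word moves all tokens at once, and we want it to kill all of them, that is, to lead them to termination. Always killing the token nearest to termination takes at most $n(n+1)/2$ letters. This is Rystsov's bound, and it is exact for a die with $n$ faces~\cite{Rys}. The correct bound for a coin is an open problem~\cite{An,Vol}. We prove the following for large~$n$.
\begin{itemize}
\item[(1)] A word of length $n^2/2-\Omega(n^2/\log^2 n)$ always suffices.
\item[(2)] For reversible programs, length $O(n^{3/2}\sqrt{\log n})$ suffices.
\item[(3)] Some programs need length $n^2/4+n^{1.3}$, and some reversible programs need length $n^{1.3}$.
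\end{itemize}
A program is \emph{reversible} if the outcome of a toss and the state at the next toss determine the state before the toss. A random walk on an interval is an example. Rystsov's extremal example is reversible too, so both (1) and (2) must use the small number of outcomes. We now sketch how they do so.

\paragraph{Reversible programs.}
Each token on a shortest path to termination asks for one of the two letters. A letter serves all tokens that ask for it, but it may push the others back. If the tokens form a random set and the letters are permutations, then applying a letter regardless of the set leaves the distribution unchanged, and so achieves nothing. We can therefore cancel the part of the demand for a letter that is present in nearly every set. Only the fluctuation of the demand has to be paid for, and its order is $\sqrt{n\log n}$ instead of~$n$.

\paragraph{Arbitrary finite programs.}
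Here letters can merge tokens, and random sets are no longer preserved. We show that either a short word already gets rid of many tokens, or there is a large \emph{core} of states that cannot be vacated quickly. In the second case we mark about $\log n$ states of the core and let the marks steer a random word. Marks may leave the core and return much later, but their distribution on the core stays almost unchanged. This lets us make the same cancellation as before.

\smallskip\emph{Related work.}
The words we study are the reset words of binary automata with a sink, and such an automaton has $N=n+1$ states. Volkov's list of results~\cite[item B1]{Vol} records Rystsov's bound $N(N-1)/2$ as the upper bound. We know of no earlier improvement of it by more than $O(N)$ for two letters. Lower bounds of the form $N^2/4+O(N)$ are due to Martyugin~\cite{Mar}, Pribavkina~\cite{Pri}, and Ananichev and Vorel~\cite{AV}. The best of them is $N^2/4+2N-9$. It is obtained by attaching a \emph{tail} to a reversible automaton that needs linearly many letters~\cite{An,AV}, and the program above is an instance of the same idea. Killing words for nonnegative matrices are studied in~\cite{CC,KM,Ryz}.

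Our lower bound combines the tail of Martyugin and Vorel with a theorem of Bartholdi and Erschler~\cite{BE} on inverted orbits in the Grigorchuk group. The proof of~(2) uses the Margulis--Russo formula and a version of the level-1 inequality for Boolean functions~\cite{OD}. The process behind~(1) is modelled on exclusion processes that preserve a product measure~\cite{Lig}.

\smallskip\emph{Organization of the paper.}
Section~\ref{sec:prelim} translates programs into automata. Section~\ref{sec:patterns} states the theorem, proves the bound for reversible programs, and reduces the general bound to one proposition. Section~\ref{sec:construction} proves that proposition, using two lemmas whose proofs are in the appendix. Section~\ref{sec:slow} gives the lower bounds, and Section~\ref{sec:conclusions} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Programs and patterns.}
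We use the model of~\cite{EGK}. All our programs have finitely many reachable nodes, make no nondeterministic choices, and terminate a.s. Both outcomes of every coin have positive probability. A run \emph{conforms} to a set $\Phi\subseteq C^\omega$ if its sequence of coin outcomes belongs to $\Phi$ or is a finite prefix of a word in $\Phi$. The set $\Phi$ is \emph{terminating} if every conforming run terminates.

\subsubsection*{Coin automata.}
A \emph{tossing node} is a reachable node at which a coin is tossed. Let $Q$ be the set of tossing nodes and $n=|Q|$. After outcome $c$ at $x\in Q$, the program either reaches a next tossing node $xc$, or it terminates, and then $xc$ is undefined. There is no third case, because the program terminates a.s. This partial automaton over $C$ is the \emph{coin automaton}, and we call the elements of $Q$ its states. The program is \emph{reversible} if each letter is injective where it is defined.

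A word $w$ \emph{kills} $x$ if $xw$ is undefined. By a.s.-termination every state is killed by some word. A shortest such word visits no state twice, so its length is at most $n$. For $S\subseteq Q$ we write $Sw$ for the set of defined images, and put
\[
 D(S)=\min\{|w| : Sw=\emptyset\},\qquad \loss(w)=n-|Qw| .
\]
The function $D$ is monotone, and $D(S\cup\{x\})\le D(S)+n$.

\begin{lemma}\label{lem:pattern}
If $Qw=\emptyset$, then $C^*wC^\omega$ is terminating. If the coin automaton is strongly connected, $n\ge2$ and $Qw\ne\emptyset$, then $(C^*w)^\omega$ is not terminating.
\end{lemma}
\begin{proof}
A nonterminating run tosses infinitely many coins. If it conforms to $C^*wC^\omega$, it reads $w$ from some tossing node, so $Qw\neq\emptyset$. For the second claim let $xw$ be defined. Some run reaches $x$ and then forever repeats $w$ followed by a nonempty path back to $x$. \qed
\end{proof}

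Conversely, every partial automaton over $C$ in which each state can be killed is a coin automaton. The program is a loop that tosses a coin, updates the state by a case distinction, and clears the coin variable.

The next lemma is the classical greedy argument~\cite{Rys}, started after a word~$w$.

\begin{lemma}\label{lem:greedy}
If $\loss(w)=k$, then $D(Q)\le n(n+1)/2-(k^2/2-|w|)$.
\end{lemma}
\begin{proof}
Let $S\neq\emptyset$, and take a shortest word that kills some state of $S$. After its first state, its path visits only distinct states outside $S$, so its length is at most $n-|S|+1$. Repeating this from $S=Qw$ gives $D(Q)\le|w|+(k+1)+\dots+n$. \qed
\end{proof}

\subsubsection*{Random sets.}
Let $X$ be a sum of at most $n$ independent Bernoulli variables with parameter $p$, each multiplied by a coefficient in $[0,1]$. If $s^2\ge np(1-p)$ and $0<\lambda\le s^2$, then Bernstein's inequality~\cite{BLM} gives
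\begin{equation}\label{eq:bernstein}
 \Pr[X\le \E X-\lambda]\le e^{-\lambda^2/(3s^2)} .
\end{equation}

\section{Short Patterns}\label{sec:patterns}

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $n$.
\begin{itemize}
\item[(1)] Every finite a.s.-terminating program with $n$ tossing nodes has a terminating pattern $C^*wC^\omega$ with
\[ |w|\le \frac{n^2}{2}-\gamma\,\frac{n^2}{(\ln n)^2}. \]
\item[(2)] If the program is reversible, then $w$ can be chosen with $|w|\le 40\,n^{3/2}\sqrt{\ln n}$.
\item[(3)] There is such a program with $n$ tossing nodes for which $(C^*w)^\omega$ is terminating only if $|w|\ge (n+1)^2/4+n^{1.3}$. There is a reversible one for which it is terminating only if $|w|\ge n^{1.3}$.
\end{itemize}
\end{theorem}

Part~(1) applies to all programs covered by Theorem~1(3) of~\cite{EGK}. It saves almost a quadratic number of letters over Rystsov's bound, though the leading constant is still $1/2$. Part~(2) lowers the exponent for reversible programs. Part~(3) shows that the true bound is not $n^2/4+O(n)$, and that the bound in~(2) cannot be made linear. Since $(C^*w)^\omega\subseteq C^*wC^\omega$, all three parts hold for both kinds of pattern. In particular, they bound the length of the shortest word computed by the algorithm of~\cite{EGK}.

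For Part~(1) we fix the parameters
\[
 K=3\cdot10^6\ln n,\qquad m=\lfloor n/1000\rfloor,\qquad v=m/K,\qquad L=\lceil Kn\rceil ,
\]
and consider two conditions. Both say that tokens cannot be lost cheaply.
\begin{itemize}
\item[(H1)] If $|w|\le L$, then $\loss(w)\le v$.
\item[(H2)] If $\loss(w)\ge 3m$, then $|w|>m\cdot\loss(w)$.
\end{itemize}

\begin{proposition}\label{prop:key}
Let $n$ be sufficiently large, and assume \textup{(H1)} and \textup{(H2)}. Then for every $S\subseteq Q$ with $|S|\ge n/2$ there is a word $w$ with $|S|-|Sw|>8|w|/n$.
\end{proposition}

We prove the proposition in Section~\ref{sec:construction}, and Part~(3) in Section~\ref{sec:slow}.

\begin{proof}[of Theorem~\ref{thm:main}, Parts (1) and (2)]
By Lemma~\ref{lem:pattern} it suffices to bound $D(Q)$.

\smallskip\noindent Part~(1):
By Lemma~\ref{lem:greedy} we need a word $w$ of loss $k$ for which the saving $k^2/2-|w|$ is large. If (H1) fails, there is a saving of at least $v^2/2-L$. If (H2) fails, there is a saving of at least $k^2/2-mk$ with $k\ge3m$, hence of at least $3m^2/2$. If both hold, we start from $Q$ and apply Proposition~\ref{prop:key} repeatedly until fewer than $n/2$ states remain. The concatenated word has loss $k>n/2$ and length less than $kn/8$, so it saves at least $n^2/16$. For $\gamma=10^{-20}$ and large $n$, each of these savings exceeds $n/2+\gamma n^2/(\ln n)^2$.

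\smallskip\noindent Part~(2):
Extend each letter $c$ to a permutation $\hat c$ of $Q$. Let $A\subseteq Q$ contain each state independently with probability $p$, and put
\[
 F(p)=\E\, D(A),\qquad h(x)=\E\bigl[D(A\cup\{x\})-D(A\setminus\{x\})\bigr]\in[0,n].
\]
Conditioning on $A\setminus\{x\}$ gives
\begin{equation}\label{eq:russo}
 F'(p)=\sum_{x\in Q}h(x),\qquad \E\bigl[D(A)(1_A(x)-p)\bigr]=p(1-p)\,h(x).
\end{equation}
We bound $h$ for $n^{-1/2}\le p\le1-n^{-1/2}$. Put $s^2=np(1-p)$ and $\lambda=3s\sqrt{\ln n}$. For large $n$ we have $3\le\lambda\le s^2$.

Fix a letter $c$ and let $G=1+D(A\hat c)-D(A)$. As $D(A)\le1+D(Ac)$ and $Ac\subseteq A\hat c$, we have $0\le G\le2n^2$. As $A\hat c$ has the same distribution as $A$, we have $\E G=1$. For the same reason, \eqref{eq:russo} gives
\[
 \E\bigl[G\cdot(p-1_A(x))\bigr]=p(1-p)\bigl(h(x)-h(x\hat c)\bigr).
\]
Sum this over an arbitrary set $Y\subseteq Q$. By~\eqref{eq:bernstein}, the quantity $p|Y|-|A\cap Y|$ exceeds $\lambda$ with probability at most $n^{-3}$, and it never exceeds $n$. Therefore
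\begin{equation}\label{eq:level}
 p(1-p)\sum_{x\in Y}\bigl(h(x)-h(x\hat c)\bigr)\le\lambda\,\E G+2n^2\cdot n\cdot n^{-3}=\lambda+2 .
\end{equation}
Next suppose that $c$ kills $x$, and let $y=x\hat c$. Then $Ac\subseteq A\hat c\setminus\{y\}$, so
\[
 F(p)\le1+\E\,D(A\setminus\{y\})=1+F(p)-p\,h(y),
\]
that is, $h(y)\le1/p$.

Now let $x_0\in Q$, let $c_1\ldots c_d$ be a shortest word killing it, and put $x_i=x_{i-1}\hat c_i$. The states $x_0,\ldots,x_{d-1}$ are distinct, and $h(x_d)\le1/p$. For each of the two letters $c$, apply~\eqref{eq:level} to $Y=\{x_{i-1}: c_i=c\}$. The sum of the two inequalities telescopes, and yields
\[
 h(x_0)\le\frac1p+\frac{2(\lambda+2)}{p(1-p)}\le\frac{4\lambda}{p(1-p)}=12\sqrt{\frac{n\ln n}{p(1-p)}} .
\]
For the remaining values of $p$ we use $F'(p)\le n^2$. Since $F(0)=0$ and $\int_0^1dp/\sqrt{p(1-p)}=\pi$, we obtain, for large $n$,
\[
 D(Q)=F(1)\le12\pi\,n^{3/2}\sqrt{\ln n}+2n^{3/2}\le40\,n^{3/2}\sqrt{\ln n}. \eqno{\squareforqed}
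\]
\end{proof}

\section{Our Construction}\label{sec:construction}

In this section we assume (H1) and (H2), take $n$ sufficiently large, and construct a random word that proves Proposition~\ref{prop:key}.

\subsubsection*{The Core.}

\begin{lemma}\label{lem:core}
There is a set $B\subseteq Q$ with $|Q\setminus B|\le7m$ such that
\begin{itemize}
\item[(a)] both letters are defined and injective on $B$, and
\item[(b)] $B\subseteq Qu$ for every word $u$ with $|u|<m$.
\end{itemize}
\end{lemma}
\begin{proof}
Call $x$ \emph{solitary} for $w$ if $xw$ is defined and no other state has the same image. If $j$ states are not solitary for $w$, then $|Qw|\le n-j/2$, so $j\le2\loss(w)$.

Choose a word $z$ that maximizes $m\cdot\loss(z)-|z|$. The maximum is nonnegative, so $\loss(z)<3m$ by (H2). Let $B$ consist of the states that are solitary for each of $z$, $0$ and $1$. Then (a) holds, and $|Q\setminus B|\le6m+4v\le7m$ by (H1). If $y\in B\setminus Qu$, then $yz\in Qz\setminus Quz$. Hence $\loss(uz)>\loss(z)$, and the choice of $z$ forces $|u|\ge m$. \qed
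\end{proof}

\subsubsection*{Routes.}
For each state fix a letter that begins a shortest word killing it. Following these letters from a state gives its \emph{route}, which visits no state twice. For $x\in B$, let $u_x$ be the word read along the route of $x$ until the route is next in $B$ or is killed. For $c\in C$ let $B_c=\{x\in B:u_x=c\}$, and let $B_*=\{x\in B:|u_x|\ge2\}$. These three sets partition $B$. If $x\in B_c$, then $xc\in B$ by Lemma~\ref{lem:core}(a).

Let $f(x)\in[0,1]$ be the fraction of the states of $B$ whose route visits $x\in B$, counting the start as a visit. Then for all $y\in B$
\begin{equation}\label{eq:flow}
 f(y)=\frac1{|B|}+\sum_{x:\,xu_x=y}f(x),\qquad
 \sum_{x:\,u_x\text{ kills }x}f(x)=1 ,
\end{equation}
because a route through $y$ either starts at $y$ or has a unique previous state in $B$, and every route has a unique last state in $B$. Moreover,
\begin{equation}\label{eq:cost}
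 \sum_{x\in B_*}f(x)\,|u_x|\le14m .
\end{equation}
Indeed, for $x\in B_*$ the word $u_x$ leads through $|u_x|-1\ge|u_x|/2$ states outside $B$. On a single route these words therefore have total length at most $2|Q\setminus B|$, and \eqref{eq:cost} is the average over all routes.

\subsubsection*{Operations.}
Put $p=K/n$ and $\lambda=K/400$. A \emph{marking} is a map $\sigma:B\to\{0,1\}$. Let $\mu$ be the distribution that marks each state independently with probability~$p$. For $c\in C$ define
\[
 \phi_c(\sigma)=\lambda+\sum_{x\in B_c}f(x)\bigl(\sigma(x)-p\bigr),\qquad
 \psi_c(\sigma)=\lambda+\sum_{x\in B_c}f(x)\bigl(\sigma(xc)-p\bigr).
\]
All four of these numbers are at least $-K$. The marking is \emph{good} if all four are nonnegative, and \emph{bad} otherwise. Since $c$ is injective on $B$, inequality~\eqref{eq:bernstein} with $s^2=K$ applies to each of them, and gives
\begin{equation}\label{eq:bad}
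 \mu(\text{bad})\le4e^{-K/480000}\le4n^{-6}.
\end{equation}
We use the following operations. Each has a word, and a weight that depends on the current marking.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}c@{\qquad}l}
operation & word & weight\\ \hline
$\Letter(c)$, $c\in C$ & $c$ & $\phi_c(\sigma)$\\
$\Hop(x)$, $x\in B_*$ & $u_x$ & $f(x)\,\sigma(x)$\\
$\Mark(y)$, $y\in B$ & $\epsilon$ & $p\,(1-\sigma(y))/|B|$\\
$\Wait$ & $\epsilon$ & $2n-\Lambda(\sigma)$
\end{tabular}
\end{center}
Here $\Lambda(\sigma)$ is the total weight of the first three rows. With $\kappa=2\lambda-p\sum_{x\in B_0\cup B_1}f(x)$ it equals
\begin{equation}\label{eq:Lambda}
 \Lambda(\sigma)=\kappa+p+\sum_{y\in B}\Bigl(f(y)-\frac p{|B|}\Bigr)\sigma(y)\le2n .
\end{equation}
The weight of a letter is the demand of the marks for it, minus a constant. This is the cancellation described in the introduction. We call $\Hop(x)$ \emph{killing} if $u_x$ kills~$x$.

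\subsubsection*{The Process.}
The process starts from a marking $\sigma_0$ drawn from $\mu$ and has at most $R=200n^2$ rounds. If $\sigma_{s-1}$ is bad, it stops before round $s$. Otherwise it chooses an operation $o_s$ with probability equal to its weight at $\sigma_{s-1}$ divided by $2n$. We write $w_s$ for the word of $o_s$, and $W=w_1w_2\ldots$ for the word produced in the end.

It remains to define $\sigma_s$. A \emph{point} is a pair $(y,s)$ with $y\in B$, and $s$ is its \emph{time}. A point $(x,r)$ \emph{leads to} $(y,s)$ if $r<s$ and $xw_{r+1}\cdots w_s=y$. There are three cases.
\begin{itemize}
\item If $o_s=\Mark(y)$, then $\sigma_s(y)=1$.
\item Otherwise, if some point leads to $(y,s)$, we take one with the largest time and call it the \emph{parent} of $(y,s)$. A tie is decided for $(x,s-1)$ if $o_s=\Hop(x)$ and this point is a candidate, and by a fixed order on $B$ in all other cases. The point $(y,s)$ inherits the mark of its parent.
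\item If no point leads to $(y,s)$, it is an \emph{orphan}. It is marked with probability $p$, independently of everything so far. All points of time $0$ count as orphans.
\end{itemize}
If $(x,r)$ leads to both $(y,s)$ and $(y',s')$ with $s<s'$, then $(y,s)$ leads to $(y',s')$. So each point is the parent of at most one point, and the parent relation splits the points into \emph{chains}. The mark is constant along a chain. Each chain begins at an orphan or at a $\Mark$ operation.

The first of our two lemmas says that the process nearly preserves $\mu$. The second says that orphans are rare. Both are proved in the appendix.

\begin{lemma}\label{lem:invariance}
Let $\nu_t(\sigma)$ be the probability that the process performs at least $t$ rounds and $\sigma_t=\sigma$. Then $\nu_t(\sigma)\le\mu(\sigma)$ if $\sigma$ is good, and $\nu_t(\sigma)\le2\mu(\sigma)$ if $\sigma$ is bad.
\end{lemma}

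\begin{lemma}\label{lem:orphans}
In every execution of the process there are at most $n+2|W|/K$ orphans.
\end{lemma}

\begin{proof}[of Proposition~\ref{prop:key}]
Suppose for a contradiction that
\begin{equation}\label{eq:contra}
 |S|-|Sw|\le8|w|/n\qquad\text{for all words }w .
\end{equation}
Put $I=Rp/(2n)=100K$. By Lemma~\ref{lem:invariance} and~\eqref{eq:bad}, the process stops early with probability at most $\delta=8Rn^{-6}$, and $\delta\le p/100$. For every $t<R$, the restriction of $\nu_t$ to good markings is thus bounded by $\mu$ and has mass at least $1-\delta$. In particular it gives mass at least $p-\delta$ to the event $\sigma(x)=1$, for each $x\in B$. By~\eqref{eq:flow}, the number $N_{\rm kill}$ of killing hops satisfies
\begin{equation}\label{eq:kills}
 \E N_{\rm kill}\ge\frac R{2n}(p-\delta)\ge0.99\,I .
\end{equation}
Under $\mu$, the weight $\phi_c$ has mean $\lambda$ and is at least $-K$. So its integral over the good markings is at most $\lambda+4Kn^{-6}$. Together with~\eqref{eq:cost} this gives
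\begin{equation}\label{eq:length}
 \E|W|\le\frac R{2n}\bigl(2\lambda+8Kn^{-6}+14pm\bigr)
 =I\Bigl(\frac n{200}+8n^{-5}+14m\Bigr)\le0.02\,In .
\end{equation}

Call a point $(y,s)$ \emph{real} if $y\in Sw_1\cdots w_s$. If a chain begins at a real point, then all its points are real. Every killing hop ends a marked chain, and different hops end different chains. If that chain is real, the image of $S$ shrinks in that round. Hence
\begin{equation}\label{eq:count}
 |S|-|SW|\ge N_{\rm kill}-N_{\rm orph}-N_{\rm miss},
\end{equation}
where $N_{\rm orph}$ counts the marked orphans and $N_{\rm miss}$ counts the $\Mark$ operations at points that are not real.

An orphan receives its mark only after it is known to be an orphan. So Lemma~\ref{lem:orphans} and~\eqref{eq:length} give
\[
 \E N_{\rm orph}\le p\,\bigl(n+2\,\E|W|/K\bigr)\le K+0.04\,I=0.05\,I .
\]
In round $s$, each operation $\Mark(y)$ has conditional probability at most $p/(2n|B|)$. By~\eqref{eq:contra}, at most $n/2+8|w_1\cdots w_{s-1}|/n$ states lie outside $Sw_1\cdots w_{s-1}$. Since $|B|\ge0.993\,n$ and $\E|W|=O(n\log n)$, we get
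\[
 \E N_{\rm miss}\le I\cdot\frac{n/2+8\,\E|W|/n}{0.993\,n}\le0.51\,I .
\]
By~\eqref{eq:kills} and~\eqref{eq:count}, the expectation of $|S|-|SW|$ is at least $0.43\,I$. By~\eqref{eq:contra} and~\eqref{eq:length} it is at most $0.16\,I$, a contradiction. \qed
\end{proof}

\section{Slow Programs}\label{sec:slow}

The generators $g_0,g_1,g_2,g_3$ of the first Grigorchuk group act on bit strings as follows. The generator $g_0$ flips the first bit. The other three keep the first bit and act on the rest:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
(0x)g_1=0(xg_0), & (0x)g_2=0(xg_0), & (0x)g_3=0x,\\
(1x)g_1=1(xg_2), & (1x)g_2=1(xg_3), & (1x)g_3=1(xg_1).
\end{array}
\]
It is well known that these maps are involutions and that the group acts transitively on $X=\{0,1\}^k$. The generator $g_3$ fixes $\rho=1^k$.

Let $\eta$ be the real root of $t^3+t^2+t-2$, and let $\alpha=\ln2/\ln(2/\eta)\approx0.7674$, so that $1/\alpha>1.3$. Bartholdi and Erschler~\cite[Proposition~4.4]{BE} prove that there is a constant $\Gamma$ with the following property. For every sequence $h_1,\ldots,h_\ell$ of generators, the set $\{1^\omega h_{i+1}\cdots h_\ell:0\le i\le\ell\}$ has at most $\Gamma(\ell+1)^\alpha$ elements. Applying this to the reversed sequence and keeping the first $k$ bits, we obtain
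\begin{equation}\label{eq:BE}
 \bigl|\{x\in X: xh_1\cdots h_i=\rho\text{ for some }0\le i\le\ell\}\bigr|\le\Gamma(\ell+1)^\alpha .
\end{equation}

\begin{proof}[of Theorem~\ref{thm:main}, Part (3)]
We first define a permutation automaton on
\[
 U=(X\times\mathbb Z_4)\cup\{e_1,\ldots,e_r\},\qquad r\ge2 .
\]
The letter $0$ maps $(x,i)$ to $(x,i+1)$ and rotates the cycle $e_1,\ldots,e_r$. The letter $1$ swaps $(\rho,3)$ with $e_1$, maps every other $(x,i)$ to $(xg_i,i)$, and fixes $e_2,\ldots,e_r$. So $1$ is an involution, and the automaton is strongly connected.

Now replace $e_2$ by a tail $t_1,\ldots,t_\tau$. The letter $0$ maps $e_1$ to $t_1$, and maps every $t_j$ to the former $0$-successor of $e_2$. The letter $1$ maps $t_j$ to $t_{j+1}$ for $j<\tau$, and kills $t_\tau$. The result is a strongly connected coin automaton with $n=|U|-1+\tau$ states. It is reversible if $\tau=1$.

Let $w$ kill all states, and put a token on every state except $t_2,\ldots,t_\tau$. If we identify the tail with $e_2$, the living tokens move as in $U$. So at most one of them is in the tail at any time, and that token is at $t_1$ initially and after each $0$. A maximal block of ones therefore kills at most one token, and does so only if its length is at least $\tau$. Thus $w$ contains at least $|U|\tau$ ones.

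Let $z$ be the number of zeros in $w$. When $w$ is applied to the automaton $U$, every token of $X\times\{0\}$ reaches $e_2$, so it first visits $(\rho,3)$. Shorten each block of ones by an even number of letters to length one or two. As $1$ is an involution of $U$, each token still visits the same states. The new word has $\ell\le2z+2$ ones. Let $h_j=g_i$, where $i$ is the number of zeros before the $j$-th one, modulo $4$. Until a token of $X\times\{0\}$ visits $(\rho,3)$, its first coordinate is moved by $h_1,h_2,\ldots$ Hence~\eqref{eq:BE} gives $2^k\le\Gamma(2z+3)^\alpha$.

Choose $k$ with $n/8<2^{k+2}\le n/4$. Then $z=\Omega(n^{1/\alpha})$, and $|w|\ge|U|\tau+z$. For the first claim choose $r$ and $\tau$ so that $|U|=\lceil(n+1)/2\rceil$ and $\tau=\lfloor(n+1)/2\rfloor$. For the second take $|U|=n$ and $\tau=1$. In both cases Lemma~\ref{lem:pattern} completes the proof. \qed
\end{proof}

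Part~(2) limits what constructions of this type can achieve. An \emph{almost permutation automaton}~\cite{An} is a binary synchronizing automaton with a sink in which one letter permutes all states, while the other sends one further state to the sink and permutes the rest. It is reversible once the sink is removed. Vorel's lemma~\cite[Lemma~2.1]{An} says that if it has $s$ states and $\tau$ is a multiple of the order of the first letter, then appending a tail of $\tau$ states raises the length of a shortest reset word by exactly $s\tau$. As noted in~\cite{An}, almost permutation automata with quadratic reset length could therefore improve the constant $1/4$. By Part~(2) there are none, and with $N=s+\tau$ states the construction gives at most $N^2/4+O(N^{3/2}\sqrt{\log N})$.

\section{Conclusions}\label{sec:conclusions}

We have shown that killing one token at a time is far from optimal when there are only two coin outcomes. For reversible programs this lowers the exponent in the pattern length from $2$ to $3/2$, up to a logarithmic factor. For all finite programs it saves $\Omega(n^2/\log^2n)$ letters. We have also raised the lower bound by a superlinear term. The results are asymptotic, and we made no attempt to optimize the constants.

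The statement one would most like to have is the optimal leading constant. We conjecture that the worst case is $(1/4+o(1))\,n^2$, but we have not proved this, nor any general bound with a constant below $1/2$. The proof of Part~(1) does give $(1/2-10^{-6})\,n^2$ for programs that satisfy (H1), and the logarithm enters only through that condition. We need about $\log n$ marks to keep the weights nonnegative in all rounds. The word then has length about $n\log n$, and we need (H1) to keep orphans rare for that long. For reversible programs the optimal exponent is also open; it lies between $1.303$ and $1.5$.

\appendix
\section{Proofs of Section~\ref{sec:construction}}

\subsubsection*{Proof of Lemma~\ref{lem:invariance}.}
The case $t=0$ is clear. Fix $t\ge1$ and a marking $\sigma$. A sequence of operations $o=(o_1,\ldots,o_t)$ determines the chains up to time $t$. Let $\E_o$ denote expectation when every chain is marked independently with probability $p$, \emph{including} the chains begun by $\Mark$ operations. Let $\chi$ be the indicator function of the good markings. Let $a_s$ be the positive part of the weight of $o_s$ at $\sigma_{s-1}$, divided by $2n$. If $o_s=\Mark(y)$, we multiply $a_s$ by the further factor $\sigma_s(y)/p$, which accounts for the forced mark. By the definition of the process,
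\[
 \nu_t(\sigma)=\sum_{o}\E_o\Bigl[1_{\{\sigma_t=\sigma\}}\prod_{s=1}^t\chi(\sigma_{s-1})\,a_s\Bigr].
\]

We sum out the operations one at a time, starting with the \emph{first}. Since a parent is a latest point leading to its child, the parent relation among the points of time at least $r$ depends only on $o_{r+1},\ldots,o_t$. Times increase along a chain, so this relation also determines which of these points share a chain. Hence the joint distribution of $\sigma_r,\ldots,\sigma_t$ under $\E_o$ does not depend on $o_1,\ldots,o_r$. For $0\le r\le t$ we may therefore define
\[
 Z_r=\sum_{o_{r+1},\ldots,o_t}\E_o\Bigl[1_{\{\sigma_t=\sigma\}}\prod_{s=r+1}^t\chi(\sigma_{s-1})\,a_s\Bigr].
\]
Then $Z_0=\nu_t(\sigma)$ and $Z_t=\mu(\sigma)$.

Let $1\le r\le t$, and fix $o_{r+1},\ldots,o_t$. For each choice of $o_r$ we compute the conditional expectation of $2n\,a_r$ given $\sigma_r,\ldots,\sigma_t$.
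\begin{itemize}
\item For $\Letter(c)$ it is the positive part of $\psi_c(\sigma_r)$. Indeed, $c$ is injective on $B$, so $(x,r-1)$ is the parent of $(xc,r)$ for all $x\in B_c$.
\item For a nonkilling $\Hop(x)$ it is $f(x)\,\sigma_r(xu_x)$, by the rule for ties.
\item For a killing $\Hop(x)$ it is $f(x)\,p$. The chain of $(x,r-1)$ ends there, so its mark is independent of the later markings.
\item For $\Mark(y)$ it is $(1-p)\,\sigma_r(y)/|B|$, since the chain of $(y,r-1)$ also ends there.
\item For $\Wait$ it is $2n-\Lambda(\sigma_r)$, since $\sigma_{r-1}=\sigma_r$.
\end{itemize}
Suppose that $\sigma_r$ is good. Then by~\eqref{eq:flow} the first four items, summed over all operations, give
\[
 \kappa+\sum_{y\in B}\Bigl(f(y)-\frac1{|B|}\Bigr)\sigma_r(y)+p+\frac{1-p}{|B|}\sum_{y\in B}\sigma_r(y),
\]
which is $\Lambda(\sigma_r)$ by~\eqref{eq:Lambda}. So the conditional expectations of $a_r$ add up to exactly $1$. If $\sigma_r$ is bad, taking positive parts adds at most $2K/(2n)\le1$, and they add up to at most $2$.

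Now bound the factor $\chi(\sigma_{r-1})$ in $Z_{r-1}$ by $1$ and sum over $o_r$. If $r<t$, the factor $\chi(\sigma_r)$ is present, and we get $Z_{r-1}\le Z_r$. If $r=t$, we get $Z_{t-1}\le Z_t$ for good $\sigma$, and $Z_{t-1}\le2Z_t$ for bad $\sigma$. The lemma follows. \qed

\subsubsection*{Proof of Lemma~\ref{lem:orphans}.}
Write $W=c_1\ldots c_\ell$ as a sequence of letters. Let $(y,s)$ be an orphan and $t=|w_1\cdots w_s|$. Its \emph{tree} is the set of pairs $(x,i)\in Q\times\{0,\ldots,t\}$ with $xc_{i+1}\cdots c_t=y$. We call $i$ the \emph{level} of the pair.

Different orphans have disjoint trees. Suppose that the trees of $(y,s)$ and $(y',s')$ meet, where $s\le s'$. Then $yw_{s+1}\cdots w_{s'}=y'$. So either the two points are equal, or the first leads to the second, which is then not an orphan.

The levels that occur in a tree form an interval $\{j,\ldots,t\}$. We count three kinds of trees.
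\begin{itemize}
\item Trees with $j=0$. There are at most $n$ of them.
\item Trees with $j\ge1$ and at least $L$ levels. The levels $1,\ldots,\ell$ contain $n\ell$ pairs, so there are at most $n\ell/L\le\ell/K$ such trees.
\item Trees with $j\ge1$ and fewer than $L$ levels. Since level $j-1$ of the tree is empty, $y\notin Qc_j\cdots c_t$. By Lemma~\ref{lem:core}(b) the tree has at least $m$ levels. For the same reason, every pair $(x,i)$ in it satisfies $x\notin Qc_j\cdots c_i$. Put $i'=\max(1,i-L+1)$. Then $i'\le j$, and hence $x\notin Qc_{i'}\cdots c_i$. This last word depends only on $i$ and has length at most $L$. By (H1), the trees of this kind together contain at most $v$ pairs on each level. So there are at most $v\ell/m=\ell/K$ of them.
\end{itemize}
The three counts add up to $n+2\ell/K$. \qed

\end{document}
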